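\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Large null-homotopic subsets of symplectic tori]{Arbitrarily large null-homotopic Lagrangians in symplectic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a symplectically irrational lattice in $\R^{2n}$, $n\geq4$. We prove that almost every Lagrangian product torus, however large, is Hamiltonian isotopic to a torus disjoint from all its translates by $\Lambda$. Consequently $\R^{2n}/\Lambda$ contains simply connected domains of arbitrarily large spectral capacity. Each of them satisfies Kawasaki's bounded spectrum condition, but no constant serves for all of them. A given torus of this kind also fits into all but finitely many rational symplectic tori of volume one. We further give a sharp criterion, in terms of the fundamental group, for the complement of an open set in a symplectic torus to be superheavy.
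\end{abstract}

\maketitle

\section{Introduction}

The \emph{spectral capacity} $c(U)$ of an open subset $U$ of a closed symplectic manifold is the supremum of the spectral invariants of the Hamiltonians supported in $U$. Kawasaki \cite{Ka}, building on an idea of Irie \cite{Ir}, used non-contractible orbits to show that $c(U)$ can be finite for sets that are too big to be displaced. He called this finiteness the \emph{bounded spectrum condition}. From it he deduced that a meridian together with a longitude of the $2$-torus forms a superheavy set in the sense of Entov and Polterovich \cite{EP}.

His argument applies to simply connected domains in tori of every dimension (see Theorem \ref{criterion}). The bound it gives depends on the shape of the domain, and it is natural to ask whether the torus itself imposes a bound. In the cases that have been understood, it does. A disc in a surface of positive genus has spectral capacity at most its area \cite{HLS}. Convex domains in higher dimensions were studied by Ishikawa \cite{Is}. For a smooth convex domain embedded in a torus of volume $V$, the locality theorem of Ganor and Tanny \cite{GT} and the volume inequality of \cite{AMO} give $c(U)\leq C_nV^{1/n}$.

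A bound of this kind for all simply connected domains would be a symplectic version of Blichfeldt's theorem: a subset of $\R^{2n}$ with large capacity would have to contain two points differing by a lattice vector. We show that from dimension eight on this fails, for every lattice outside a countable union of lower-dimensional families.

We identify $\R^{2n}$ with $\C^n$ and give it the standard form $\omega_0$. For a lattice $\Lambda\subset\R^{2n}$ put $\T_\Lambda=\R^{2n}/\Lambda$. Every torus with a linear symplectic form arises in this way, and by its volume we mean the covolume of $\Lambda$. We call $\Lambda$ \emph{rational} if the values of $\omega_0$ on $\Lambda\times\Lambda$ generate a cyclic group, and \emph{irrational} otherwise. For $a\in\R_{>0}^n$ let
\[T(a)=\{z\in\C^n\;;\;\pi|z_j|^2=a_j\text{ for all }j\}.\]
We call $a$ \emph{non-resonant} if the differences $a_i-a_j$ span a $\mathbb{Q}$-vector space of dimension at least two. For $n\geq3$ almost every $a$ is non-resonant.

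\begin{defi}
A compact set $S\subset\R^{2n}$ \emph{fits} a lattice $\Lambda$ if there is a compactly supported Hamiltonian diffeomorphism $\psi$ of $\R^{2n}$ such that $\psi(S)\cap(\psi(S)+\lambda)=\emptyset$ for all $\lambda\in\Lambda\setminus\{0\}$.
\end{defi}

\begin{thm}\label{main}
Let $n\geq4$ and let $\Lambda\subset\R^{2n}$ be an irrational lattice. Then $T(a)$ fits $\Lambda$ for every non-resonant $a\in\R^n_{>0}$. More generally, $K\times T(b)$ fits $\Lambda$ for every compact set $K\subset\R^{2n-6}$ and every non-resonant $b\in\R^3_{>0}$.
\end{thm}

No relation is assumed between the covolume of $\Lambda$ and the sizes of $a$, $b$ and $K$.

\begin{cor}\label{capacity}
Let $n\geq4$ and let $\Lambda$ be irrational. For every $A>0$ the torus $\T_\Lambda$ contains
\begin{itemize}
\item[(1)] an embedded, null-homotopic, displaceable Lagrangian torus whose displacement energy is at least $A$;
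\item[(2)] a simply connected domain $U$ with smooth boundary and $A\leq c(U)<\infty$.
\end{itemize}
\end{cor}

A rational torus is linearly symplectomorphic to a product of $2$-tori with areas $d_1,\dots,d_n$, where each $d_{i+1}/d_i$ is an integer. In this case our construction sees only the three largest factors.

\begin{thm}\label{rational}
Let $n\geq4$, let $K\subset\R^{2n-6}$ be compact and let $b\in\R^3_{>0}$ be non-resonant. Then $K\times T(b)$ fits every rational lattice with
\[(d_{n-2}\,d_{n-1}\,d_n)^{1/3}\geq21\min_j b_j.\]
For each $A>0$, the conclusions of Corollary \ref{capacity} hold for all but finitely many isomorphism classes of linear symplectic $2n$-tori of volume one.
\end{thm}

The finiteness in Corollary \ref{capacity} comes from the following extension of Kawasaki's theorem. For a connected open set $U\subset\T_\Lambda$, let $V_U\subset\R^{2n}$ be the real span of the image of $\pi_1(U)$ in $\pi_1(\T_\Lambda)=\Lambda$.

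\begin{thm}\label{criterion}
Let $\Lambda\subset\R^{2n}$ be any lattice, $n\geq1$.
\begin{itemize}
\item[(1)] If $V_U$ is not coisotropic, then $c(U')<\infty$ for every open set $U'$ with $\overline{U'}\subset U$.
\item[(2)] A closed set $X\subset\T_\Lambda$ is superheavy if $V_U$ is not coisotropic for any component $U$ of its complement.
\item[(3)] Every proper coisotropic subspace spanned by vectors of $\Lambda$ equals $V_U$ for some connected open set $U$ whose complement is not superheavy.
\end{itemize}
\end{thm}

We do not decide whether simply connected domains have uniformly bounded capacity in one fixed rational torus, such as $\R^{2n}/\Z^{2n}$. Our method also says nothing about dimensions four and six, or about the monotone tori $T(s,\dots,s)$.

Section \ref{prel} fixes conventions and lists the facts on spectral invariants that we use. Section \ref{mainprop} contains the embedding construction, and Section \ref{lattices} transfers it to other lattices. Section \ref{bsc} bounds spectral capacities from above and from below. The proofs are completed in Section \ref{proofs}, and Section \ref{general} treats surfaces of higher genus.

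\subsection{Sources of the method}

The idea is to wind a long thin domain many times around a small torus, and to separate the overlapping sheets by placing them over disjoint Hamiltonian copies of one Lagrangian torus in a fixed $6$-ball.

The Hamiltonian isotopies between product tori that make this possible were discovered by Chekanov \cite{Ch}; see also \cite{CS}. Brendel \cite{Br} obtained infinite Lagrangian packings from them, and Bro\'ci\'c and Shelukhin \cite{BS} disproved Lagrangian Poincar\'e recurrence in dimension six. Lemmas \ref{shift} and \ref{labels} are versions of these results, which we reprove in the form we need.

That a small $2$-torus can hold a large domain when another factor has room is due to Polterovich and Guth \cite{Gu}. Changing the identification of the fibres along a handle is also central to the recent work \cite{OA} on ball packings. Those constructions embed balls and polydiscs, and so are subject to the volume constraint. The use of Ratner's theorem to move embeddings between tori comes from Entov and Verbitsky \cite{EV}. The proof of Theorem \ref{criterion}(1) is the argument of Irie and Kawasaki, with a translation in place of a loop.

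\section{Preliminaries}\label{prel}

\subsection{Definitions}

We write $z_j=p_j+iq_j$ and $\omega_0=\sum dp_j\wedge dq_j$. Let $B(R)=\{z\in\C^3\;;\;\pi|z|^2<R\}$. The Hamiltonian vector field is defined by $\omega(X_H,\cdot)=-dH$, so that $\pi|z|^2$ generates the flow $z\mapsto e^{2\pi it}z$.

If $H$ and $F$ generate the paths $h_t$ and $f_t$, then $h_tf_t$ and $h_t^{-1}$ are generated by
\[(H\sharp F)_t=H_t+F_t\circ h_t^{-1}\qquad\text{and}\qquad\bar H_t=-H_t\circ h_t.\]
The \emph{displacement energy} of a compact set $S$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all $H$ with $h_1(S)\cap S=\emptyset$.

\begin{rem}\label{alexander}
To prove that $S$ fits $\Lambda$ we may use any symplectomorphism $\psi$ of $\R^{2n}$. Indeed, after a translation $\psi(0)=0$, and the maps $z\mapsto\psi(tz)/t$ join $\psi$ to the connected group $\mathrm{Sp}(2n,\R)$. So $\psi$ is the end point of a Hamiltonian isotopy, which can be cut off away from the trace of $S$.
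\end{rem}

\subsection{Spectral invariants}

Let $M$ be a torus with a linear symplectic form. The action of a contractible $1$-periodic orbit $\gamma$ of $H$ is $\int_0^1H_t(\gamma(t))\,dt-\int_D\omega$, where $D$ is any disc bounded by $\gamma$. The set $\Spec(H)$ of these actions is closed and nowhere dense. We denote by $c(H)$, or $c_M(H)$, the spectral invariant of the fundamental class with coefficients in $\Z/2$.

\begin{prop}[\cite{Sc}, \cite{EP}, \cite{Us}]\label{axioms}
The following hold.
\begin{itemize}
\item[(1)] $c(H)\in\Spec(H)$.
\item[(2)] $c$ is monotone and $C^0$-continuous, and $c(H+r)=c(H)+r$ for $r\in\R$.
\item[(3)] $c(H)=\max H$ if $H$ is autonomous and $C^2$-small.
\item[(4)] $c(H\circ\psi)=c(H)$ for every Hamiltonian diffeomorphism $\psi$.
\item[(5)] $c(H\sharp F)\leq c(H)+c(F)$.
\item[(6)] $c_{M_1\times M_2}(H_1\oplus H_2)=c_{M_1}(H_1)+c_{M_2}(H_2)$.
\item[(7)] If $h_1$ displaces the support of $F$, then $c(F)\leq\int_0^1(\max H_t-\min H_t)\,dt$.
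\end{itemize}
\end{prop}

We need a special case of the locality theorem of Ganor and Tanny.

\begin{thm}[{\cite[Theorem 1]{GT}}]\label{locality}
Let $n\geq2$, and suppose that a closed round ball $B\subset\R^{2n}$ is symplectically embedded in two closed symplectically aspherical $2n$-manifolds $M$ and $M'$. If $F$ is supported in the interior of $B$ and is extended by zero, then $c_M(F)=c_{M'}(F)$.
\end{thm}

The next lemma is standard.

\begin{lem}\label{cover}
If $\varpi\colon\T_{k\Lambda}\to\T_\Lambda$ is the natural finite covering, then $c(H\circ\varpi)\leq c(H)$.
\end{lem}

\begin{proof}
By continuity we may assume that $H$ is non-degenerate. Choose a regular almost complex structure and pull it back. The contractible orbits upstairs, and the Floer cylinders between them, are exactly the lifts of those downstairs, and they have the same linearized operators. Hence sending an orbit to the sum of its lifts defines a chain map, which preserves the action and commutes with continuation maps. For a $C^2$-small Morse function it is the transfer in Morse homology, so it takes the fundamental class to the fundamental class.
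\end{proof}

\subsection{Spectral capacity and superheaviness}

For an open set $U\subset M$ put
\[c(U)=\sup\{c(F)\;;\;F\in C^\infty_c(U\times[0,1])\}.\]
Since $c(F)+c(\bar F)\geq0$, every such $F$ has $|c(F)|\leq c(U)$. Thus $c(U)$ is the best constant in the bounded spectrum condition of \cite{Ka}.

Following \cite{EP}, put $\zeta(H)=\lim_{t\to\infty}c(tH)/t$ for $H\in C^\infty(M)$. A closed set $X$ is \emph{superheavy} if $\zeta(H)\leq\sup_XH$ for all $H$.

\section{Main proposition}\label{mainprop}

For $d\in\R_{>0}^k$ let
\[\Gamma_d=\{(p,q)\in\R^{2k}\;;\;p_i\in\Z,\ q_i\in d_i\Z\}.\]
The quotient $\R^{2k}/\Gamma_d$ is the product of $2$-tori with areas $d_1,\dots,d_k$. The point of the next statement is that $R$ depends neither on $K$ nor on $d$.

\begin{prop}\label{wind}
Let $b\in\R^3_{>0}$ be non-resonant and let $R>4\min_jb_j$. For every $k\geq1$, every compact set $K\subset\R^{2k}$ and every $d\in\R^k_{>0}$, there is a symplectomorphism $\Psi$ of $\R^{2k}\times\C^3$ such that the set $S=\Psi(K\times T(b))$ satisfies
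\begin{itemize}
\item[(1)] $S\subset\R^{2k}\times B(R)$;
\item[(2)] $S\cap(S+(\gamma,0))=\emptyset$ for all $\gamma\in\Gamma_d\setminus\{0\}$.
\end{itemize}
\end{prop}

For $s,u,v>0$ we abbreviate $L(s;u,v)=T(s,s+u,s+v)\subset\C^3$.

\begin{lem}\label{shift}
Let $Q\subset\R^3_{>0}$ be a finite set, and suppose that $R>4s+2u+v$ for all $(s,u,v)\in Q$. Then there is a Hamiltonian isotopy with compact support in $B(R)$ whose time-one map $f$ satisfies
\[f(L(s;u,v))=L(s;u,u+v)\quad\text{for all }(s,u,v)\in Q.\]
\end{lem}

\begin{proof}
Write $x_j=\pi|z_j|^2$. On the open set $W=\{x_3>x_1\}$ we have $z_3\neq0$, so there we may put
\[e=z_3/|z_3|,\qquad G=\frac{\pi}{4}\,|ez_1-z_2|^2.\]
The function $G$ is invariant under the circle actions generated by $x_1+x_2$ and by $x_3-x_1$. Its flow therefore preserves the compact set
\[Y=\{x_1+x_2=2s+u,\ x_3-x_1=v\}\subset W,\]
which contains $L(s;u,v)$. On $Y$ we have $x_1+x_2+x_3\leq4s+2u+v$, so $Y\subset B(R)$.

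In action-angle coordinates on the third factor, $G$ does not depend on the action $x_3$. Hence $e$ is constant along the flow. For fixed $e$, the functions $w_\pm=(ez_1\pm z_2)/\sqrt2$ are unitary coordinates on $\C^2$, and $G=\frac\pi2|w_-|^2$. So the time-one map fixes $w_+$ and sends $w_-$ to $-w_-$. This exchanges $ez_1$ with $z_2$, and hence $x_1$ with $x_2$. As $x_3-x_1$ is conserved, the time-one map takes $T(s,s+u,s+v)$ to $T(s+u,s,s+u+v)$.

Next apply the time-one map of $\frac\pi4|z_1-z_2|^2$. Its flow preserves $|z|$, and at time one it exchanges $z_1$ and $z_2$. We arrive at $T(s,s+u,s+u+v)=L(s;u,u+v)$.

Neither Hamiltonian depends on $(s,u,v)$. It remains to cut off the first one in $W\cap B(R)$ and the second one in $B(R)$, away from the traces of the finitely many tori.
\end{proof}

\begin{lem}\label{labels}
Let $b\in\R^3_{>0}$ be non-resonant, let $R>4\min_jb_j$ and let $J\in\mathbb{N}$. There are a symplectomorphism $g$ of $\C^3$ and a Hamiltonian isotopy with compact support in $B(R)$, with time-one map $f$, such that $Z=g(T(b))$ lies in $B(R)$ and
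\[f^j(Z)\cap Z=\emptyset\quad\text{for }0<|j|\leq J.\]
\end{lem}

\begin{proof}
After permuting the coordinates, $T(b)=L(s;u,v)$, where $s=\min_jb_j$ and $u,v>0$ are linearly independent over $\mathbb{Q}$. Exchanging $z_2$ and $z_3$ replaces $(u,v)$ by $(v,u)$. If $v>u$, the inverse of a map from Lemma \ref{shift}, applied in a sufficiently large ball, replaces $(u,v)$ by $(u,v-u)$. These are the steps of the Euclidean algorithm. Since $u/v$ is irrational, the algorithm does not stop and both entries tend to zero.

Hence some symplectomorphism $g$ takes $T(b)$ to a torus $Z=L(s;u,v)$ with new values $u,v>0$ satisfying $4s+(J+2)u+v<R$. Apply Lemma \ref{shift} to $Q=\{(s,u,v+ju)\;;\;0\leq j<J\}$. Then $f^j(Z)=L(s;u,v+ju)$ for $0\leq j\leq J$, and these tori are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wind}]
After applying $(p,q)\mapsto(\lambda p,q/\lambda)$ with $\lambda$ large, we may assume that
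\[K\subset\{(p,q)\;;\;|p_i|\leq N/2,\ |q_i|<d_i/2\text{ for all }i\}\]
for some $N\in\mathbb{N}$. Put $w_i=(2N+1)^{i-1}$ and $J=(2N+1)^k$. By the uniqueness of expansions in base $2N+1$ with digits in $[-N,N]$,
\begin{equation}\label{digits}
0<|w\cdot m|\leq J\quad\text{for all }m\in\Z^k\setminus\{0\}\text{ with }\max_i|m_i|\leq N.
\end{equation}

Take $g$, $f$ and $Z$ from Lemma \ref{labels}. Generate $f$ by a Hamiltonian $H_t$ that is $1$-periodic in $t\in\R$ and is supported in a compact subset of $B(R)$. Its flow satisfies $f_{t+j}=f_t\circ f^j$ for $j\in\Z$. Put
\[h(t,y)=H_t(f_t(y)),\qquad\tau(p)=\sum_{i=1}^kw_i\Bigl(p_i-\frac{\sin2\pi p_i}{2\pi}\Bigr).\]
Then $\tau(p+m)=\tau(p)+w\cdot m$ for $m\in\Z^k$. The sine terms will matter only in Section \ref{general}. Define a diffeomorphism of $\R^{2k}\times\C^3$ by
\begin{equation}\label{Phi}
\Phi(p,q,y)=\bigl(p,\ q+h(\tau(p),y)\nabla\tau(p),\ f_{\tau(p)}(y)\bigr).
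\end{equation}

We check that $\Phi$ is symplectic. The map $(t,y)\mapsto f_t(y)$ pulls the standard form of $\C^3$ back to $\omega_0-dt\wedge dh$. So the last component of $\Phi$ contributes the extra term $-d\tau\wedge dh$. Since the Hessian of $\tau$ is symmetric, the first two components contribute the extra term
\[\sum_i dp_i\wedge d\Bigl(h\,\frac{\partial\tau}{\partial p_i}\Bigr)=d\tau\wedge dh.\]
The two terms cancel.

Let $\Psi=\Phi\circ(\mathrm{id}\times g)$, so that $S=\Phi(K\times Z)$. Property (1) holds because $Z\subset B(R)$ and each $f_t$ preserves $B(R)$. To prove (2), suppose that
\[\Phi(p,q,y)=\Phi(p',q',y')+(m,l,0),\]
where $(p,q,y),(p',q',y')\in K\times Z$ and $(m,l)\in\Gamma_d$. The first components give $p=p'+m$, so $|m_i|\leq N$ and $\tau(p)=\tau(p')+w\cdot m$. The third components now give $f^{w\cdot m}(y)=y'$. By \eqref{digits} and Lemma \ref{labels} this forces $m=0$, and hence $p=p'$ and $y=y'$. The second components then give $l=q-q'$. Since $|q_i-q_i'|<d_i$ and $l_i\in d_i\Z$, we get $l=0$.
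\end{proof}

\section{Changing the lattice}\label{lattices}

Let $\mathcal{L}_V\cong\mathrm{SL}(2n,\R)/\mathrm{SL}(2n,\Z)$ be the space of lattices of covolume $V$ in $\R^{2n}$.

\begin{lem}\label{open}
For a compact set $S\subset\R^{2n}$, the set of lattices in $\mathcal{L}_V$ which $S$ fits is open and invariant under $\mathrm{Sp}(2n,\R)$.
\end{lem}

\begin{proof}
Invariance follows from Remark \ref{alexander}. Suppose that the compact set $D=\psi(S)-\psi(S)$ misses the closed set $\Lambda\setminus\{0\}$. Then so does $g^{-1}D$ for all $g\in\mathrm{SL}(2n,\R)$ close to the identity. So $S$ fits $g\Lambda$.
\end{proof}

The following consequence of Ratner's orbit closure theorem \cite{Ra} is proved in \cite[Section 9]{EV}. It is stated there in the equivalent form that the $\mathrm{SL}(2n,\Z)$-orbit of an irrational linear symplectic form is dense among the linear symplectic forms with the same top exterior power.

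\begin{thm}\label{ratner}
If $n\geq2$ and $\Lambda\in\mathcal{L}_V$ is irrational, then $\mathrm{Sp}(2n,\R)\cdot\Lambda$ is dense in $\mathcal{L}_V$.
\end{thm}

For rational lattices we use an averaging argument like that of Buser and Sarnak \cite{BuS}.

\begin{lem}\label{average}
Let $e_1,e_2,e_3>0$ have rational ratios, and let $0<R<\frac{\pi}{16}(e_1e_2e_3)^{1/3}$. Then there is $g\in\mathrm{Sp}(6,\R)$ such that the translates of $B(R)$ by $g\Gamma_e$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $\rho=2\sqrt{R/\pi}$ be the diameter of $B(R)$. By assumption $64\rho^6<e_1e_2e_3$. It suffices to find $g$ such that $g\Gamma_e$ meets the cube $[-\rho,\rho]^6$ only at the origin. We try
\[g(p,q)=(p/\lambda,\ \lambda(q+Pp))\]
with $\lambda$ large and $P$ a symmetric matrix. A vector $(m,l)\in\Gamma_e$ is sent into the cube exactly when
\[|m_i|\leq\lambda\rho\quad\text{and}\quad|(l+Pm)_i|\leq\rho/\lambda\quad\text{for all }i.\]
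For $m=0$ and $\lambda$ large this forces $l=0$.

Let $E$ be a common integer multiple of $e_1,e_2,e_3$, and choose $P$ at random in the torus of symmetric matrices with entries in $\R/E\Z$. For $m\in\Z^3\setminus\{0\}$, the map $P\mapsto Pm$ is a surjective homomorphism from this torus to $\prod_i\R/e_i\Z$, so it preserves Haar probability measure. Hence the probability that $g(m,l)$ lies in the cube for some $l$ is at most $(2\rho/\lambda)^3/(e_1e_2e_3)$. There are at most $(2\lambda\rho+1)^3$ vectors $m$ to consider. As $\lambda\to\infty$, the product of these two numbers tends to $64\rho^6/(e_1e_2e_3)<1$. So a suitable $P$ exists for large $\lambda$.
\end{proof}

\section{The bounded spectrum condition in tori}\label{bsc}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{criterion}]
(1) Since $V_U$ is not coisotropic, there is a vector $v\notin V_U$ with $\omega_0(v,V_U)=0$. Choose a constant $1$-form $\alpha$ with $\alpha|_{V_U}=0$ and $\alpha(v)>0$. Both $\alpha$ and $\omega_0(v,\cdot)$ have vanishing periods on $U$. Write $\alpha=d\beta$ on $U$. After multiplying $v$ by a large number we have
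\[\alpha(v)>\max_{\overline{U'}}\beta-\min_{\overline{U'}}\beta.\]
Take $G\in C_c^\infty(U)$ with $X_G=v$ near $\overline{U'}$, and put $H_t(x)=G(x-tv)$. The flow of $H$ satisfies $h_t(x)=x+tv$ for $x\in U'$.

Let $F\in C_c^\infty(U'\times[0,1])$ and $s\in[0,1]$, and let $f^s_t$ be the flow of $sF$. The trajectory of $H\sharp(sF)$ starting at a point $x\in U'$ is $t\mapsto f^s_t(x)+tv$. The integral of $\alpha$ along it is
\[\beta(f^s_1(x))-\beta(x)+\alpha(v)>0,\]
so it is not a contractible loop. A trajectory starting outside $U'$ is a trajectory of $H$, and $H\sharp(sF)=H$ along it. Therefore $\Spec(H\sharp(sF))\subset\Spec(H)$.

The continuous function $s\mapsto c(H\sharp(sF))$ thus takes values in a nowhere dense set, and so it is constant. Since $F=\bar H\sharp(H\sharp F)$, we obtain
\[c(F)\leq c(\bar H)+c(H\sharp F)=c(\bar H)+c(H).\]
The right-hand side does not depend on $F$.

(2) Let $H\in C^\infty(\T_\Lambda)$ and $r>\sup_XH$. The compact set $\{H\geq r\}$ is covered by finitely many components $U_i$ of the complement of $X$. So $H\leq r+\sum_iF_i$ for some functions $F_i\in C_c^\infty(U_i)$. Their supports are disjoint, so Proposition \ref{axioms} gives $c(tH)\leq tr+\sum_ic(tF_i)$ for $t>0$. The sum is bounded above by (1). Hence $\zeta(H)\leq r$.

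(3) Let $V$ be such a subspace, and let $\varpi$ be the projection from $\T_\Lambda$ to the torus $\R^{2n}/(V+\Lambda)$. Let $U$ be the preimage of a small open ball, so that $V_U=V$. Let $H=\chi\circ\varpi$, where $\chi\geq0$ is supported in that ball and $\max\chi=1$.

The vector field $X_H$ is invariant under translations by $V$ and takes values in $V^{\omega_0}\subset V$. So its trajectories are straight lines, and those that are contractible loops are constant. Thus $c(tH)/t$ is a critical value of $H$ for every $t>0$. By Sard's theorem and continuity it does not depend on $t$, and by Proposition \ref{axioms}(3) it equals $1$. So $\zeta(H)=1$, although $H$ vanishes outside $U$.
\end{proof}

\subsection{Lower bounds}

Let $\pr\colon\R^{2n}\to\T_\Lambda$ be the projection. Lower bounds for the spectral capacity near a Lagrangian, in terms of holomorphic discs, are known in general \cite{CZ}. For our tori we have no control over the discs of a $\Lambda$-periodic almost complex structure, so we pass to a cover and compute there.

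\begin{prop}\label{lower}
Let $n\geq2$, let $a\in\R^n_{>0}$ and let $\psi$ be a compactly supported Hamiltonian diffeomorphism of $\R^{2n}$. Every open neighborhood $U$ of $\pr(\psi(T(a)))$ in $\T_\Lambda$ satisfies $c(U)\geq\min_ja_j$.
\end{prop}

\begin{proof}
Fix $0<r<\min_ja_j$. Put $x_j=\pi|z_j|^2$ and
\[P_\eta=\{z\;;\;|x_j-a_j|\leq\eta\text{ for all }j\}.\]
Choose $\eta>0$ so small that $r<\min_ja_j-2\eta$ and $\pr(\psi(P_{2\eta}))\subset U$. Take $F_0\colon\R^{2n}\to[0,r]$ supported in $P_{2\eta}$ and equal to $r$ on $P_\eta$. Take $F\in C_c^\infty(U)$ non-negative and equal to $r$ on $\pr(\psi(P_{2\eta}))$. Then
\begin{equation}\label{compare}
F_0\circ\psi^{-1}\leq F\circ\pr.
\end{equation}
Let $B$ be a closed ball centered at the origin whose interior contains $P_{2\eta}$ and the support of a Hamiltonian isotopy ending at $\psi$.

We first work in $M'=(\C/\ell\Z^2)^n$, where $\ell$ exceeds the diameter of $B$. Let $\chi\colon\R\to[0,r]$ be supported in $(-\eta,\eta)$, have maximum $r$, and have no critical values other than $0$ and $r$. Consider $G_j=\chi(x_j-a_j)$ as a function on the $j$-th factor.

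For $s\in(0,1]$, the constant orbits of $sG_j$ have action $0$ or $sr$. A non-constant $1$-periodic orbit covers a circle $\{x_j=x\}$ with multiplicity $m\neq0$, and its action is $s\chi(x-a_j)-mx$. As $x>r$, this number lies outside $[0,r]$. Since $0\leq c(sG_j)\leq sr$, we conclude that $c(sG_j)\in\{0,sr\}$. Continuity and Proposition \ref{axioms}(3) give $c(G_j)=r$.

Outside $P_\eta$ at least one $G_j$ vanishes, so $F_0\geq G_1\oplus\dots\oplus G_n-(n-1)r$ on all of $M'$. By Proposition \ref{axioms}(2) and (6),
\[c_{M'}(F_0)\geq nr-(n-1)r=r.\]

Now choose $k$ so large that $B$ projects injectively to $M=\T_{k\Lambda}$, and let $\varpi\colon M\to\T_\Lambda$ be the covering. Applying in turn Theorem \ref{locality}, Proposition \ref{axioms}(4), the inequality \eqref{compare} and Lemma \ref{cover}, we get
\[r\leq c_{M'}(F_0)=c_M(F_0)=c_M(F_0\circ\psi^{-1})\leq c_M(F\circ\varpi)\leq c(F).\]
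So $c(U)\geq r$.
\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{capacity} and Theorem \ref{rational}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $a$ is non-resonant, two of the numbers $a_j-a_1$ are linearly independent over $\mathbb{Q}$. So some three coordinates of $a$ form a non-resonant vector $b$, and it suffices to prove the second assertion.

Let $V$ be the covolume of $\Lambda$. Fix $R>4\min_jb_j$ and a number $\ell$ greater than the diameter of $B(R)$. Put $k=n-3\geq1$, and choose $d\in\R^k_{>0}$ with $d_1\cdots d_k\,\ell^6=V$. The lattice $\Lambda_0=\Gamma_d\times\ell\Z^6$ then belongs to $\mathcal{L}_V$.

Let $S$ be the set given by Proposition \ref{wind}. If two points of $S$ differ by $(\gamma,\gamma')\in\Lambda_0$, then $\gamma'=0$ by property (1), and so $\gamma=0$ by property (2). Thus $K\times T(b)$ fits $\Lambda_0$. By Lemma \ref{open}, the lattices which it fits form a non-empty open $\mathrm{Sp}(2n,\R)$-invariant subset of $\mathcal{L}_V$. By Theorem \ref{ratner} this subset contains $\Lambda$.
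\end{proof}

\begin{proof}[Proof of Corollary \ref{capacity}]
Choose a non-resonant $b$ with $\min_jb_j=A$. Put $T'=T(A,\dots,A)\subset\R^{2n-6}$. Let $G$ be a compactly supported Hamiltonian on $\R^{2n-6}$ whose time-one map displaces $T'$, and let $K$ be a closed ball whose interior contains the support of $G$.

By Theorem \ref{main}, the set $K\times T(b)$ fits $\Lambda$, by means of some $\psi$. This is the only property of $\Lambda$ that we use. The map $\iota=\pr\circ\psi$ is then a symplectic embedding of $K\times O$ for some neighborhood $O$ of $T(b)$. So $L=\iota(T'\times T(b))$ is an embedded Lagrangian torus. It is null-homotopic because it lifts to $\R^{2n}$.

(1) Let $\chi\in C_c^\infty(O)$ equal $1$ near $T(b)$. The product of $G$ and $\chi$, transported by $\iota$, is a Hamiltonian on $\T_\Lambda$ that displaces $L$. A Hamiltonian that displaces $L$ also displaces a neighborhood of $L$. By Propositions \ref{axioms}(7) and \ref{lower}, the displacement energy of $L$ is at least $A$.

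(2) Represent generators of $\pi_1(L)$ by disjoint embedded circles. They are contractible in $\T_\Lambda$. Since $4<2n$ and $n+2<2n$, general position provides disjoint embedded discs bounded by these circles that meet $L$ only along their boundaries. The union of $L$ and the discs is simply connected. Let $U$ be the interior of a smooth regular neighborhood of it. Proposition \ref{lower} gives $c(U)\geq A$. The closure of $U$ lies in a slightly larger simply connected domain, and the zero subspace is not coisotropic. So $c(U)<\infty$ by Theorem \ref{criterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Put $d=(d_1,\dots,d_{n-3})$, $e=(d_{n-2},d_{n-1},d_n)$ and $D=(d_{n-2}d_{n-1}d_n)^{1/3}$. Since $4/21<\pi/16$, there is $R$ with
\[4\min_jb_j<R<\pi D/16.\]
Take $g$ from Lemma \ref{average} and $S$ from Proposition \ref{wind}. As in the proof of Theorem \ref{main}, the translates of $S$ by $\Gamma_d\times g\Gamma_e$ are pairwise disjoint. This lattice lies in the $\mathrm{Sp}(2n,\R)$-orbit of the given one, which proves the first assertion.

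By the proof of Corollary \ref{capacity}, its conclusions therefore hold for every rational torus with $D\geq21A$. Suppose that $d_1\cdots d_n=1$. We have $D\geq d_i$ for $i\leq n-3$, and $D^3\geq d_1^2d_n$. As $n\geq4$, it follows that
\[D^n=\prod_{i=1}^{n-3}\frac{D}{d_i}\geq\frac{D}{d_1}\geq\Bigl(\frac{d_n}{d_1}\Bigr)^{1/3}.\]
So $D<21A$ implies $d_n/d_1<(21A)^{3n}$. This leaves finitely many possibilities for the integers $d_i/d_1$, and together with the volume these determine the torus.
\end{proof}

\begin{rem}
When $K$ is a ball, $K\times T(b)$ is coisotropic of codimension three. The analogue of Theorem \ref{main} for large round spheres is false. Indeed, let $B\subset\R^{2n}$ be a closed ball and suppose that the translates of $\psi(\partial B)$ by $\Lambda$ are disjoint. Then two translates of $\psi(B)$ are nested or disjoint. A compact set cannot contain a non-trivial translate of itself, so they are disjoint, and the volume of $B$ is at most the covolume of $\Lambda$.
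\end{rem}

\section{Generalization}\label{general}

Proposition \ref{wind} uses only one handle in each $2$-torus. It therefore has a version for surfaces of higher genus, which applies for instance to $\Sigma_g\times\C P^3$.

\begin{thm}
Let $\Sigma_1,\dots,\Sigma_k$ be closed symplectic surfaces of positive genus and arbitrary areas, and let $X$ be a symplectic $6$-manifold containing $B(R)$. Let $b\in\R^3_{>0}$ be non-resonant with $4\min_jb_j<R$. For every closed ball $K\subset\R^{2k}$ centered at the origin, a neighborhood of $K\times T(b)$ embeds symplectically into $\Sigma_1\times\dots\times\Sigma_k\times X$. The embedding is null-homotopic on $K\times T(b)$, and it takes $\{0\}\times T(b)$ to $\{\mathrm{pt}\}\times Z$, where $Z\subset B(R)$ is Hamiltonian isotopic to $T(b)$ in $\C^3$.
\end{thm}

\begin{proof}
Choose $d_i$ smaller than the area of $\Sigma_i$. Let $\Sigma_i'$ be the torus $\R^2/(\Z\times d_i\Z)$ with the point $(0,d_i/2)$ removed. It is symplectomorphic to the interior of a one-holed torus of area $d_i$ in $\Sigma_i$.

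Carry out the proof of Proposition \ref{wind} with these $d_i$. The derivative $\partial\tau/\partial p_i$ vanishes when $p_i\in\Z$. At such points the map \eqref{Phi} does not change $q_i$, and $|q_i|<d_i/2$ on $K$. So the projection of $S$ to $(\R^{2k}/\Gamma_d)\times B(R)$, which is injective, lands in $\Sigma'_1\times\dots\times\Sigma'_k\times B(R)$. The same then holds for a neighborhood of $S$, and this gives the embedding.

Finally, $\Phi(0,0,y)=(0,0,y)$, so $\{0\}\times T(b)$ is sent to $\{\mathrm{pt}\}\times Z$. This torus is null-homotopic because $Z\subset B(R)$, and $K\times T(b)$ deformation retracts onto $\{0\}\times T(b)$.
\end{proof}

\begin{thebibliography}{AMO}

\bibitem[AMO]{AMO} S. Artstein-Avidan, V. Milman and Y. Ostrover, {\em The M-ellipsoid, symplectic capacities and volume}, Comment. Math. Helv. \textbf{83} (2008), 359--369.

\bibitem[Br]{Br} J. Brendel, {\em Hamiltonian classification of toric fibres and symmetric probes}, Algebr. Geom. Topol. \textbf{25} (2025).

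\bibitem[BS]{BS} F. Bro\'ci\'c and E. Shelukhin, {\em A counterexample to Lagrangian Poincar\'e recurrence}, arXiv:2409.14225.

\bibitem[BuS]{BuS} P. Buser and P. Sarnak, {\em On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem[CZ]{CZ} D. Cant and J. Zhang, {\em On the spectral capacity of submanifolds}, arXiv:2409.14142.

\bibitem[Ch]{Ch} Yu. Chekanov, {\em Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. \textbf{223} (1996), 547--559.

\bibitem[CS]{CS} Yu. Chekanov and F. Schlenk, {\em Lagrangian product tori in symplectic manifolds}, Comment. Math. Helv. \textbf{91} (2016), 445--475.

\bibitem[EP]{EP} M. Entov and L. Polterovich, {\em Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009), 773--826.

\bibitem[EV]{EV} M. Entov and M. Verbitsky, {\em Unobstructed symplectic packing for tori and hyperk\"ahler manifolds}, J. Topol. Anal. \textbf{8} (2016), 589--626; arXiv:1412.7183.

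\bibitem[GT]{GT} Y. Ganor and S. Tanny, {\em Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds}, Algebr. Geom. Topol. \textbf{23} (2023), 645--732; arXiv:2005.11096.

\bibitem[Gu]{Gu} L. Guth, {\em Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem[HLS]{HLS} V. Humili\`ere, F. Le Roux and S. Seyfaddini, {\em Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, Geom. Topol. \textbf{20} (2016), 2253--2334.

\bibitem[Ir]{Ir} K. Irie, {\em Hofer--Zehnder capacity and a Hamiltonian circle action with noncontractible orbits}, arXiv:1112.5247.

\bibitem[Is]{Is} S. Ishikawa, {\em Spectral invariants of distance functions}, J. Topol. Anal. \textbf{8} (2016), 655--676.

\bibitem[Ka]{Ka} M. Kawasaki, {\em Superheavy Lagrangian immersion in 2-torus}, arXiv preprint, December 2014.

\bibitem[OA]{OA} OpenAI, {\em Symplectic ball packings in higher dimensions}, preprint, September 2026, github.com/openai/math.

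\bibitem[Ra]{Ra} M. Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem[Sc]{Sc} M. Schwarz, {\em On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000), 419--461.

\bibitem[Us]{Us} M. Usher, {\em The sharp energy-capacity inequality}, Commun. Contemp. Math. \textbf{12} (2010), 457--473.

\end{thebibliography}

\end{document}
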